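\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Rad}{{\mathcal R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ramps and cliffs in shallow water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the large time behavior of the $b$-family of shallow water equations on the line in the
whole range $-1<b<1$. The initial momentum has arbitrary size; it is positive on an interval, possibly
all of $\R$, and monotone near the left end. The solution converges in $L^1$ to the ramp $x/((1+b)t)$,
and the ramp ends in an exponential cliff that collects the fluid particles. For such data this proves
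the ramp--cliff picture found numerically by Holm and Staley.
\end{abstract}

\section{Introduction}\label{sec:introduction}
We consider the Cauchy problem on the line for the $b$-family of equations,
\begin{equation}\label{eq:b-family}
\left\{
\begin{array}{l}
m_t+u m_x+b\,m u_x=0,\;\;m:=u-u_{xx},\\
u|_{t=0}=u_0,
\end{array}
\right.
\end{equation}
and we ask for the shape of the solution as $t\to\infty$. The function $m$ is called the momentum.
The values $b=2$ and $b=3$ give the Camassa--Holm and the Degasperis--Procesi equations. No other
member of the family is known to be integrable (cf. \cite{CH,DHH}).

McOwen and Topalov \cite{MT} used the flow of $u$ to solve \eqref{eq:b-family} locally in time, for every
$b$, in spaces of functions that have an asymptotic expansion as $x\to\pm\infty$. What becomes of a
localized wave after a long time was explored numerically by Holm and Staley \cite{HS1,HS2}, who found
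three regimes. For $b>1$ the wave splits into peakons $ce^{-|x-ct|}$. For $b<-1$ it splits into stationary
pulses, called leftons. For $-1<b<1$ it turns into a {\em ramp}, proportional to $x/t$, that ends in an
exponentially decaying {\em cliff}.

There are rigorous results in the first two regimes. Resolution into peakons was proved for $b=2$ in
\cite{ET}, a rigidity theorem for $b\ge1$ in \cite{Mol}, and the stability of a single lefton in \cite{HL,WLW}.
Less is known in the middle range. Peakons are spectrally unstable there \cite{CPKL,LP}, the
computations have been refined in \cite{CPKL}, and similarity solutions are studied in \cite{BH}.
For $b>0$ Hong \cite{Hong} obtained local decay estimates in the regions $|x|\lesssim\sqrt t/\log t$ and
$x\gtrsim t$, which leave out the scale $x\sim\sqrt t$ of the ramp. For $b=0$ the related limit of a
vanishing filter width is treated in \cite{BF,NM}. We know of no earlier proof of convergence to a ramp,
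for any value of $b$. The difficulty is that \eqref{eq:b-family} is reversible and has no dissipation,
and that it has traveling waves of every amplitude which never decay.

In this paper we establish the ramp--cliff picture for {\em every} $b\in(-1,1)$, with no smallness
assumption and no closeness to a special solution. The proof is a balance of energy. In suitable Lagrangian
labels the flow carries an energy that grows linearly in time at an explicit rate. Particles that fall into
the cliff are compressed exponentially, and the energy they carry stays there forever. The further the
cliff travels, the more it stores. A sharp inequality bounds the energy of the remaining particles from below.
The two amounts exhaust the supply exactly when the cliff is where the Burgers equation would put its shock.

\vspace{.3cm}

\noindent{\em Analytic set-up:} Write $\langle x\rangle:=\sqrt{1+x^2}$. We take
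$u_0=\frac12e^{-|\cdot|}*m_0$, where the initial momentum satisfies two conditions.
\begin{itemize}
\item[(H1)] $m_0\in C^1(\R)$ and $|m_0(x)|+|m_0'(x)|\le C\langle x\rangle^{-2}$.
\item[(H2)] $m_0>0$ on an interval $(x_-,x_+)$, $-\infty\le x_-<x_+\le\infty$, and $m_0=0$ elsewhere.
For some $\xi_1\in(x_-,x_+)$, $m_0$ is nondecreasing on $(x_-,\xi_1]$.
\end{itemize}
Sums of Gaussians, positive rational functions that vanish at infinity, and the usual bump functions are
examples. There is no restriction on the number of humps. Put
\[
M:=\int_\R m_0\,dx,\qquad \ell:=\sqrt{2(1+b)M},\qquad L(t):=\ell\sqrt t,
\]
and define the ramp of mass $M$ by
\begin{equation}\label{eq:ramp}
W(t,x):=\frac{x}{(1+b)t}\;\;\mbox{ for }\;0<x<L(t),\qquad W(t,x):=0\;\;\mbox{ otherwise.}
\end{equation}
This is the $N$-wave that attracts the nonnegative, compactly supported entropy solutions of
$u_t+(1+b)uu_x=0$ with mass $M$ (\cite{Lax}). Let $\varphi$ be the flow of $u$,
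\[
\varphi_t(t,\xi)=u(t,\varphi(t,\xi)),\qquad\varphi(0,\xi)=\xi .
\]

\vspace{.3cm}

\noindent $(1)$ {\em The cliff.} Our first theorem, proved in Section \ref{sec:cliff}, locates the front of
the wave and gives the shape of $u$ ahead of it.
\begin{Th}\label{th:cliff}
Let $-1<b<1$ and assume (H1) and (H2). Then the solution of \eqref{eq:b-family} exists for all $t\ge0$.
For any $\xi>x_-$ the trajectory $X(t):=\varphi(t,\xi)$ satisfies
\[
\lim_{t\to\infty}\frac{X(t)}{L(t)}=1,\qquad\lim_{t\to\infty}\frac{\log\varphi_\xi(t,\xi)}{L(t)}=-1,
\]
and
\[
\lim_{t\to\infty}\sqrt t\,\sup_{x\ge X(t)}\big|u(t,x)-\dot X(t)\,e^{-(x-X(t))}\big|=0 .
\]
\end{Th}

\noindent $(2)$ {\em The ramp.} Our second theorem, proved in Section \ref{sec:ramp}, describes the wave
behind the front.
\begin{Th}\label{th:ramp}
Let $-1<b<1$ and assume (H1) and (H2). Then
\[
\lim_{t\to\infty}\big(\|m(t)-W(t)\|_{L^1}+\|u(t)-W(t)\|_{L^1}\big)=0 .
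\]
Moreover, $u(t)\to0$ in $L^\infty$ and in $H^1$.
\end{Th}

\noindent $(3)$ {\em Global regularity.} The energy behind these theorems also excludes blow-up when the
momentum changes sign. The following statement is proved in Appendix A.
\begin{Th}\label{th:global}
Let $-1\le b\le1$. Assume that $u_0\in H^3$ and that $m_0'$ is bounded and continuous, as is the case for
any $u_0\in H^4$. Then the solution of \eqref{eq:b-family} exists for all $t\ge0$.
\end{Th}

\begin{Rem}
The momentum of the peakon $ce^{-|x|}$, $c>0$, is a point mass, and its standard mollifications satisfy (H1)
and (H2). Hence for $-1<b<1$ every $H^1$-neighborhood of a peakon contains smooth data whose solution tends
to zero in $H^1$. This is a nonlinear counterpart of the spectral instability in \cite{CPKL,LP}.
\end{Rem}
\begin{Rem}
Let $u_0$ belong to the asymptotic space ${\mathbb A}^4_{n,N}$ of \cite{MT}, with $2\le n<N$. If $m_0>0$ and the
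coefficient of $x^{-n}$ at $-\infty$ is not zero, then (H1) and (H2) hold. By \cite{MT} the leading
coefficients at $\pm\infty$ are conserved. Nevertheless, the limit \eqref{eq:ramp} depends only on $M$.
\end{Rem}
\begin{Rem}
The range of $b$ is optimal up to its endpoints. For $b<-1$ the leftons satisfy (H1) and (H2) and are
stationary. For $b>1$ and compactly supported $m_0$, the convergence $\|m-W\|_{L^1}\to0$ would force the
conserved integral $\int m^{1/b}dx$ to tend to infinity.
\end{Rem}
\begin{Rem}
Global existence was known for integrable momentum of one sign and, under additional integrability
conditions, for $0\le b\le1$ and some special negative values of $b$; see \cite{EY,GLT}. The point of
Theorem \ref{th:global} is the full interval $-1\le b<0$.
\end{Rem}
\begin{Rem}
We do not obtain the large time behavior for $b=\pm1$, or for a momentum that changes sign or vanishes
between two humps. Nor do we resolve the crest that joins the top of the ramp to the point $X(t)$.
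\end{Rem}

\noindent{\em Organization of the paper:} Section \ref{sec:flow} introduces the local energy of the flow and two
quantities that increase along trajectories. Theorem \ref{th:cliff} is proved in Section \ref{sec:cliff}, and
Theorem \ref{th:ramp} in Section \ref{sec:ramp}. Appendix A contains the proofs of the statements of Section
\ref{sec:flow} and of Theorem \ref{th:global}. The sharp inequality is proved in Appendix B.

\section{The flow and its local energy}\label{sec:flow}
We use two known facts. For $u_0\in H^3$, problem \eqref{eq:b-family} has a unique maximal solution
$u\in C^0([0,T_*),H^3)\cap C^1([0,T_*),H^2)$; see \cite[Theorem 1.2]{MT}. If $T_*<\infty$, then $\|u_x(t)\|_{L^\infty}$
is unbounded on $[0,T_*)$; see \cite{EY,GLT}.

Each $\varphi(t,\cdot)$ is a $C^2$-diffeomorphism of $\R$, and $\log\varphi_\xi$ and $\varphi_{\xi\xi}$ are bounded on compact
time intervals. Equation \eqref{eq:b-family} says that
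\begin{equation}\label{eq:transport}
m(t,\varphi)\,\varphi_\xi^{\,b}=m_0,\quad\mbox{that is,}\quad m\,dx=m_0\,\varphi_\xi^{2\nu}\,d\xi,
\quad\mbox{where}\quad\nu:=\frac{1-b}2 .
\end{equation}
Note that $-1<b<1$ means $0<\nu<1$, and that $\ell^2=4(1-\nu)M$. When a function of $x$ appears in a Lagrangian
formula, it is evaluated at $x=\varphi$.

It will be essential to relabel the particles. Let $\xi=\xi(r)$ be a $C^2$-function on an interval, with
$w:=d\xi/dr>0$. We set
\begin{equation}\label{eq:J}
J:=\partial_r\varphi(t,\xi(r))=w\varphi_\xi,\qquad\psi:=\log J,\qquad E:=J^2+\psi_r^2,\qquad\mu:=mJ .
\end{equation}
We call $E$ the {\em energy density}. By \eqref{eq:transport}, the function $f:=mJ^b=m_0w^b$ does not depend on $t$,
and $m\,dx=\mu\,dr=fJ^{2\nu}dr$.

\begin{Lem}\label{lem:energy}
Let $b\ne1$ and $m_0\in C^1\cap H^1$. For any Lipschitz function $\chi(r)$ with compact support,
\begin{equation}\label{eq:energy}
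\frac{d}{dt}\int\big(\chi E+2\chi'\psi_r\big)\,dr=\frac1\nu\int\big(\chi f'+b\chi'f\big)J^{2\nu}\,dr .
\end{equation}
\end{Lem}
\begin{Rem}
If the labels are chosen so that $f\equiv1$, then $\int E\,dr$ is the conserved functional
$\int m^{-1/b}\big(1+m_x^2/(bm)^2\big)dx$ of Degasperis, Holm and Hone \cite{DHH}. It is the basis of the stability theory
of leftons in \cite{HL,WLW}. We shall use $f=m_0$ and $f=e^r$ instead.
\end{Rem}
\begin{Prop}\label{prop:stretch}
If $-1<b<1$ and (H1) holds, then
\[
\varphi_\xi(t,\xi)\le C\big(1+t\langle\xi\rangle^{-2}\big)^{1/(1-\nu)}\qquad\mbox{for all }t\ge0,\;\xi\in\R .
\]
\end{Prop}
\noindent Lemma \ref{lem:energy} and Proposition \ref{prop:stretch} are proved in Appendix A.

From here to the end of Section \ref{sec:ramp} we assume $-1<b<1$, (H1) and (H2). The solution is global by
Theorem \ref{th:global}, and $m\ge0$. The letters $C$ and $\sigma$ stand for positive constants that may change from
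line to line. They may depend on $b$ and $m_0$, but never on time. As is customary for the Camassa--Holm
equation (cf. \cite{Con}), we work with
\[
A:=u-u_x=\int_{-\infty}^xe^{y-x}m\,dy\ge0,\qquad B:=u+u_x=\int_x^\infty e^{x-y}m\,dy\ge0 .
\]
They satisfy $A_x=m-A$, $B_x=B-m$, and $(AB)_x=2u_xm$. Define
\[
s(t,\xi):=\int_{-\infty}^{\varphi(t,\xi)}m\,dx,\qquad z(t,\xi):=\varphi-\xi+\log\varphi_\xi .
\]
Thus $s$ is the mass to the left of the particle $\xi$. From \eqref{eq:transport} and $\partial_t\log\varphi_\xi=u_x$ we get
\begin{equation}\label{eq:monotone}
s_t=\nu AB\ge0,\qquad z_t=B\ge0,\qquad z|_{t=0}=0,\qquad\varphi_\xi=e^{z+\xi-\varphi}.
\end{equation}
In particular $\int m\,dx=\int u\,dx=M$ for all $t$, $0<u\le M/2$, and
\begin{equation}\label{eq:tail}
z_t(t,\xi)\le M-s(t,\xi)\le M-s(0,\xi)\le C/\xi\qquad\mbox{for }\xi>0 .
\end{equation}

\section{Analysis of the cliff}\label{sec:cliff}
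This section contains the proof of Theorem \ref{th:cliff}. The lower bound for $X(t)$ is obtained in the first two
subsections. The upper bound is the main step and occupies the rest.

\subsection{A lower bound for the spreading}
We begin with a virial estimate with a moving weight (cf. \cite{Mol,Hong} for estimates of this kind).
Let $H(y):=1/(1+e^{-y})$, so that $|H''|\le H'$.
\begin{Lem}\label{lem:virial}
Let $h(t,x):=H\big((x-ct+n^2)/n\big)$. For all sufficiently large $n$ and all $c,T>0$,
\begin{multline*}
\int hm\,dx\Big|_{t=T}\ge M-\frac C{n^2}-\Big(1+\frac C{n^2}\Big)\frac{c^2T}{2(1+b)}\\
+\frac{1+b}4\int_0^T\!\!\int h_x\Big(u-\frac c{1+b}\Big)^2dx\,dt ,
\end{multline*}
with $C$ independent of $n$, $c$, and $T$.
\end{Lem}
\begin{proof}
Equation \eqref{eq:b-family} is the conservation law
\[
m_t+\big((1-\nu)u^2+(1+\nu)u_x^2-(uu_x)_x\big)_x=0 .
\]
Hence,
\[
\frac d{dt}\int hm\,dx=\int h_x\big((1-\nu)u^2-cu+(1+\nu)u_x^2\big)dx+\int h_{xx}(u-c)u_x\,dx .
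\]
Put $v:=u-c/(1+b)$. Then $(1-\nu)u^2-cu=\frac{1+b}2v^2-\frac{c^2}{2(1+b)}$. Since $|h_{xx}|\le h_x/n$, we also have
$|h_{xx}(u-c)u_x|\le h_x\big(u_x^2+Cn^{-2}(v^2+c^2)\big)$. We integrate in time and use $\int h_x\,dx=1$.
Finally, $h(0,x)\ge1-e^{-n/2}$ for $x\ge-n^2/2$, so (H1) gives $\int h(0,\cdot)\,m_0\,dx\ge M-Cn^{-2}$.
\end{proof}
\begin{Coro}\label{coro:spreading}
For large $t$, the mass of $m(t)$ in $\{x\ge L(t)-t^{1/3}\}$ is at least $t^{-1/6}/C$.
\end{Coro}
\begin{proof}
Take $n=T^{1/8}$ and $cT=L(T)-\frac12T^{1/3}$. Then $\frac{c^2T}{2(1+b)}=M\big(1-\frac1{2\ell}T^{-1/6}\big)^2$, and therefore
$\int hm\,dx\ge T^{-1/6}/C$ at time $T$. It remains to note that $h\le1$, and that $h(T,x)\le e^{-n}$ for
$x\le L(T)-T^{1/3}$.
\end{proof}

\subsection{Absorbed particles}
Put
\[
\beta:=\max\{1/3,\,b/2\}<1/2,\qquad Z(t,\xi):=\sup_{\xi'\ge\xi}z(t,\xi') .
\]
\begin{Lem}\label{lem:absorbed}
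There is $t_*\ge1$ with the following property. If $Z(t_1,\xi)<L(t_1)/4$ for some $\xi\in\R$ and $t_1\ge t_*$, then
for all $t\ge t_1$,
\begin{gather}
\varphi(t,\xi)\ge L(t)-t^{1/3},\qquad\varphi_\xi(t,\xi')\le e^{-L(t)/4}\;\mbox{ for }\;\xi\le\xi'\le L(t)/4,\label{eq:abs1}\\
M-s(t,\xi)\le Ct^{-1/2},\qquad\sup_{x\in\R}\int_{\varphi(t,\xi)}^\infty e^{-|x-y|}m(t,y)\,dy\le Ct^{\beta-1}.\label{eq:abs2}
\end{gather}
Moreover, $Z(t,\xi)=O(t^\beta)$ as $t\to\infty$.
\end{Lem}
\begin{proof}
Let $m^\sharp(t)$ be the part of $m(t)$ carried by the labels $\xi'\ge L(t)/4$. Its mass is at most $Ct^{-1/2}$ by
\eqref{eq:tail}. If $b\le0$, then \eqref{eq:transport} and Proposition \ref{prop:stretch} give $m^\sharp\le C/t$.
If $b>0$, then \eqref{eq:transport} gives
$\|m^\sharp\|_{L^{1/b}}=\|m_0\|_{L^{1/b}(L/4,\infty)}\le Ct^{b/2-1}$. In both cases
$e^{-|\cdot|}*m^\sharp\le Ct^{\beta-1}$.

Suppose that $t$ is large and $Z(t,\xi)\le L(t)/4$. Consider the labels $\xi'\in[\xi,L/4]$ with
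$\varphi(t,\xi')\ge L-t^{1/3}$. By \eqref{eq:monotone} they satisfy $\varphi_\xi\le e^{-L/4}$, so together they carry a mass of at
most $Me^{-\nu L/2}$. If we had $\varphi(t,\xi)<L-t^{1/3}$, then the whole mass in $\{x\ge L-t^{1/3}\}$ would be at most
$Me^{-\nu L/2}+Ct^{-1/2}$, contrary to Corollary \ref{coro:spreading}. This proves \eqref{eq:abs1} at time $t$, and
\eqref{eq:abs2} follows. All constants so far are independent of $\xi$.

By \eqref{eq:abs2}, $z_t=B\le Ct^{\beta-1}$ at every label $\xi'\ge\xi$. We take $t_*$ so large that the preceding argument
applies and $Ct^{\beta-1}<\dot L(t)/4$ for $t\ge t_*$. The function $Z$ is Lipschitz in $t$, because $0\le B\le M$.
Hence the inequality $Z<L/4$ persists for all $t\ge t_1$, and $Z=O(t^\beta)$.
\end{proof}

We say that the label $\xi$ is {\em absorbed} if the hypothesis of Lemma \ref{lem:absorbed} holds for some $t_1\ge t_*$.
\begin{Prop}\label{prop:absorbed}
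Every label $\xi>x_-$ is absorbed.
\end{Prop}
\begin{proof}
By \eqref{eq:tail}, $Z(t_*,\xi)\le Ct_*/\xi$, so all large labels are absorbed. Since $Z$ is continuous and nonincreasing
in $\xi$, the absorbed labels form an open interval $(\xi_*,\infty)$. Suppose that $\xi_*>x_-$. We have $\xi_*<x_+$, because
$z\equiv0$ for $\xi\ge x_+$. Thus $m_0>0$ and $|m_0'|\le Cm_0$ in a neighborhood of $\xi_*$.

Apply Lemma \ref{lem:energy} with $r=\xi$ and $\chi=\theta^2$, where $\theta$ is a cut-off function supported in this neighborhood
and equal to $1$ near $\xi_*$. The right side of \eqref{eq:energy} is at most $C\int\mu\,d\xi\le CM$, and
$|2\chi'\psi_\xi|\le\frac12\chi E+8\theta'^2$. Hence $\int\chi E\,d\xi\le Ct$ for $t\ge1$. Since $z_\xi=J-1+\psi_\xi$, we obtain for small $d>0$
\[
Z(t,\xi_*)\le Z(t,\xi_*+d)+C\sqrt{d\,t},
\]
with $C$ independent of $d$. Fix $d$ so that $C\sqrt d<\ell/8$. As $Z(t,\xi_*+d)=O(t^\beta)$, we find that $\xi_*$ is absorbed,
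a contradiction.
\end{proof}

By \eqref{eq:abs1}, the distance between any two trajectories with labels greater than $x_-$ tends to zero. It is
therefore enough to follow one of them, and from now on
\[
X(t):=\varphi(t,\xi_1).
\]

\subsection{Logarithmic labels}\label{sec:labels}
In this subsection and the next we assume $b\ne0$. Define a new label $r$ on $(x_-,\xi_1]$ by
\[
e^{r/b}:=\frac1b\int_{x_-}^\xi m_0^{1/b}\,dy\;\;\mbox{ if }b>0,\qquad
e^{r/b}:=1+\frac1{|b|}\int_\xi^{\xi_1}m_0^{1/b}\,dy\;\;\mbox{ if }b<0 .
\]
The second integral diverges as $\xi\to x_-$. This is clear if $x_-=-\infty$, and otherwise it follows from
$m_0(y)\le C(y-x_-)$ and $1/b<-1$. Hence in both cases $r$ is an increasing $C^2$-function of $\xi$ with range
$(-\infty,r_1]$, and
\begin{equation}\label{eq:label}
w=e^{r/b}m_0^{-1/b},\qquad f=mJ^b=e^r,\qquad\mu=e^rJ^{2\nu}.
\end{equation}
The notation \eqref{eq:J} now refers to this label, and we write $s(t,r)$ for $s(t,\xi(r))$. The right side of
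\eqref{eq:energy} becomes $\nu^{-1}\int(\chi+b\chi')\mu\,dr$. In other words, energy is produced at the rate $1/\nu$ per unit of
mass. Put
\[
k:=\frac3{2-b},\qquad\kappa:=1-k\nu=\frac{1+b}{2(2-b)}\in(0,1).
\]

\begin{Lem}\label{lem:initial}
For $r\le r_1$ one has $w(r)\le Ce^{-r/(2-b)}$ and $\int_r^{r_1}E(0,r')\,dr'\le Ce^{-kr}$.
\end{Lem}
\begin{proof}
We claim that $w\le Cm_0^{-1/2}$. If $b>0$, then monotonicity and (H1) give
\[
\int_{x_-}^\xi m_0^{1/b}\,dy\le\int_\R\min\{m_0(\xi),Cy^{-2}\}^{1/b}\,dy\le Cm_0(\xi)^{1/b-1/2}.
\]
If $b<0$, then they give $w\le m_0^{1/|b|}+(\xi_1-\xi)/|b|\le C\langle\xi\rangle\le Cm_0^{-1/2}$. This proves the claim.
Since $m_0=e^rw^{-b}$, the bound for $w$ follows.

Next, $E(0,\cdot)=w^2+(w_r/w)^2$ and
\[
0\le1-b\,\frac{w_r}w=\frac{w\,m_0'}{m_0}\le Ce^{-r}w^{1+b}\le Ce^{-kr}.
\]
Therefore,
\[
\Big(1-b\,\frac{w_r}w\Big)^2\le Ce^{-r}w^{1+b}\Big(1-b\,\frac{w_r}w\Big)
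=\frac C{1+b}\Big(e^{-r}w^{1+b}-b\,\big(e^{-r}w^{1+b}\big)_r\Big).
\]
Integration over $[r,r_1]$ completes the proof.
\end{proof}

The next lemma shows that little mass reaches the labels $r\ll-\nu\log t$.
\begin{Lem}\label{lem:mass}
For $t\ge1$ and $r\le r_1$ one has $s(t,r)\le C(t^\nu e^r)^\kappa$.
\end{Lem}
\begin{proof}
Since $s\le M$, we may assume that $t^\nu e^r\le1$ and $r\le r_1-2$. Fix a cut-off function $0\le\theta\le1$ that equals $1$ on
$[-1,1]$ and is supported in $[-2,2]$. For $r_0\le r$ let $\chi:=\theta(\cdot-r_0)^j$, where $j\ge2$ and $j-1\ge j\nu$. Then
$\chi'^2\le C\chi$ and $\chi+|\chi'|\le C\chi^\nu$. By Lemma \ref{lem:energy}, Lemma \ref{lem:initial}, and H\"older's inequality,
$\E:=\sup_{[0,t]}\int\chi E$ satisfies $\E\le Ce^{-kr_0}+Cte^{r_0}\E^\nu$. Hence,
\[
\E\le Ce^{-kr_0}+C(te^{r_0})^{1/(1-\nu)}.
\]
The mass in $[r_0-1,r_0+1]$ at time $t$ is therefore at most
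\[
Ce^{r_0}\E^\nu\le Ce^{\kappa r_0}+C(t^\nu e^{r_0})^{1/(1-\nu)}\le C(t^\nu e^{r_0})^\kappa .
\]
We sum this over $r_0=r,r-1,r-2,\dots$
\end{proof}

Fix $a>\nu$ with $ak<1$, and put
\[
r_-(t):=-a\log t,\qquad r_2:=r_1-1,\qquad K(t):=\int_{-\infty}^{r_1}AB\,dr .
\]
The last two lemmas give, for large $t$,
\begin{equation}\label{eq:negligible}
\int_{r_-(t)-1}^{r_1}E(0,r)\,dr\le Ct^{1-\sigma},\qquad s\big(t,r_-(t)+1\big)\le Ct^{-\sigma}.
\end{equation}
\begin{Coro}\label{coro:budget}
For large $t$ and $T$,
\begin{equation}\label{eq:budget}
\int_{r_-(t)}^{r_2}E(t,r)\,dr\le\frac{Mt}\nu+Ct^{1-\sigma},\qquad\int_0^TK\,dt\le M\log T+C .
\end{equation}
\end{Coro}
\begin{proof}
Fix $t$. Let $\chi=\theta^2$, where $\theta$ equals $1$ on $[r_-(t),r_2]$ and decreases linearly to zero on the two adjacent unit
intervals. At a time $\tau\le t$, the left interval carries a mass of at most $s(t,r_-(t))\le Ct^{-\sigma}$, because $s$ increases
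in time. The right interval carries at most $C\langle\tau\rangle^{-1/2}$, by Proposition \ref{prop:absorbed} and \eqref{eq:abs2}.
Integrating \eqref{eq:energy} over $[0,t]$ and using \eqref{eq:negligible}, we get
\[
\int\chi E(t,r)\,dr\le\frac{Mt}\nu+Ct^{1-\sigma}+C\Big(\int\chi E(t,r)\,dr\Big)^{1/2}.
\]
This implies the first estimate. For the second, \eqref{eq:monotone} gives
$\nu\int_0^TK\,dt\le\int_{-\infty}^{r_1}s(T,r)\,dr$. We use Lemma \ref{lem:mass} for $r\le-\nu\log T$, and $s\le M$ for the other
values of $r$.
\end{proof}

The two quantities in \eqref{eq:budget} are linked by the following proposition, which is proved in Appendix B.
It says that $E+t^2AB\ge2t\mu$ in an integrated sense, and that near equality forces the relations $m=u$ and $J=tm$.
Both relations hold exactly on the ramp.
\begin{Prop}\label{prop:sharp}
There is a continuous function $D(t,r)\ge0$, defined for $t>0$ and $r\le r_1$, with the following properties.

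\noindent $(i)$ For any Lipschitz function $\theta(r)$ with compact support,
\begin{multline*}
\int\theta^2D\,dr\le\int\theta^2\big(E+t^2AB-2t\mu\big)dr\\
+C\int(\theta^2+\theta'^2)\,dr+4t\,\|\theta'\|_{L^2}\Big(\int\theta^2AB\,dr\Big)^{1/2}.
\end{multline*}
$(ii)$ For any $\eps>0$ there is $c_\eps>0$ such that $D\ge c_\eps\,t\mu$ at all points where
$|m/u-1|+|J/(tm)-1|\ge\eps$.
\end{Prop}

\subsection{The energy stored in the cliff}
Fix $\delta\in(0,\frac12-\beta)$, so that $\delta<1/6$. Define
\[
\Lambda(t):=(1-t^{-\delta})X(t),\qquad g(t,r):=\log\frac{\varphi_\xi(t,\xi(r))}{\varphi_\xi(t,\xi_1)},
\]
and
\[
\rho(t):=\inf\big\{r\le r_1\,\big|\,g(t,\cdot)\le\Lambda(t)\mbox{ on }[r,r_1]\big\}.
\]
One should think of $\rho(t)$ as the particle that is entering the cliff at time $t$. Note that $g(t,r_1)=0$ and
$g_r=\psi_r-\psi_r|_{t=0}$.

\begin{Lem}\label{lem:rho}
For large $t$ the function $\rho$ is nonincreasing, it tends to $-\infty$, and
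\begin{equation}\label{eq:rho}
\rho(t)\ge-\nu\log t-C,\qquad s(t,\rho(t))\ge M-Ct^{-1/2},\qquad g(t,\rho(t))=\Lambda(t).
\end{equation}
Moreover, there is a continuous function $\Gamma$ on $(-\infty,r_1]$ such that
\begin{equation}\label{eq:frozen}
|\psi_r(t,r)-\Gamma(r)|\le t^{-2}\qquad\mbox{for }\rho(t)\le r\le r_1 .
\end{equation}
\end{Lem}
\begin{proof}
Let $t$ be large. Since $\xi_1$ is absorbed, $X\ge L/2$ and $\log\varphi_\xi(t,\xi_1)\le-X+Ct^\beta$. Since $\dot X>0$, we also have
$\dot\Lambda\ge\delta t^{-1-\delta}X\ge1/t$. Suppose that
\begin{equation}\label{eq:below}
g(t,\cdot)\le\Lambda(t)\quad\mbox{on }[r,r_1].
\end{equation}
On this interval $\varphi_\xi\le\exp(-t^{-\delta}X+Ct^\beta)\le\exp(-t^{1/3})$. By \eqref{eq:transport} and \eqref{eq:abs2} it follows
that $s(t,r)\ge M-Ct^{-1/2}$. Lemma \ref{lem:mass} then gives $r\ge-\nu\log t-C$. These bounds are uniform in $r$, so $\rho(t)$ is
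finite, and \eqref{eq:rho} follows by continuity.

Under \eqref{eq:below}, Lemma \ref{lem:initial} now yields $J\le Ct\exp(-t^{1/3})$ on $[r,r_1]$. On this interval, therefore,
\begin{equation}\label{eq:slow}
|\partial_t\psi_r|=|u_{xx}J|=|uJ-e^rJ^{2\nu}|\le t^{-3},\qquad|\partial_tg|\le Ct^{-3}\log t<\dot\Lambda .
\end{equation}
The second inequality shows that \eqref{eq:below}, once true, remains true at all later times. Thus $\rho$ is nonincreasing.

Fix $r$. The label $\xi(r)$ is absorbed, so on $[r,r_1]$ we have $z=O(t^\beta)$ and $\varphi-X\to0$ uniformly. By
\eqref{eq:monotone}, $g=O(t^\beta)$ there. Hence \eqref{eq:below} eventually holds, and $\rho(t)\to-\infty$. Finally,
\eqref{eq:frozen} follows by integrating the first inequality of \eqref{eq:slow} from $t$ to $\infty$.
\end{proof}

Put $\tilde\rho(t):=\rho(t)+t^{-\delta}$. We fix $t_0$ so large that for $t\ge t_0$ all of the above estimates hold and
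$r_-(t)+1<\rho(t)<\tilde\rho(t)<r_2$. The energy stored in the cliff is
\[
\Rad(t):=\int_{\tilde\rho(t)}^{r_2}E(t,r)\,dr .
\]
\begin{Prop}\label{prop:stored}
Let $\gamma:=\ell/(2\nu)$. For all $T\ge t_0$,
\[
\int_{t_0}^T\frac{\Rad(t)}{t^2}\,dt\ge\Big(\frac1\nu-1\Big)M\log T+\gamma\int_{t_0}^T\frac{\Lambda(t)-L(t)}{t^{3/2}}\,dt-C .
\]
\end{Prop}
\begin{proof}
For $i=1,2$ let $I_i(t):=\int_{\tilde\rho(t)}^{r_2}|\Gamma|^i\,dr$. By \eqref{eq:frozen} and \eqref{eq:budget},
\begin{equation}\label{eq:I2}
I_2(t)\le\Rad(t)+C\le Ct .
\end{equation}
By \eqref{eq:rho},
\[
\Lambda(t)\le\int_{\rho(t)}^{r_1}|\psi_r(t,r)|\,dr+\int_{\rho(t)}^{r_1}|\psi_r(0,r)|\,dr .
\]
The second integral is $O(t^{1/2-\sigma})$ by \eqref{eq:negligible} and the Cauchy--Schwarz inequality. In the first integral,
$[\rho,\tilde\rho]$ contributes $O(t^{(1-\delta)/2})$ by \eqref{eq:budget}, and $[r_2,r_1]$ contributes $O(1)$ by \eqref{eq:frozen}.
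On the remaining interval we use \eqref{eq:frozen} again and obtain
\begin{equation}\label{eq:I1}
I_1(t)\ge\Lambda(t)-Ct^{1/2-\sigma}.
\end{equation}

For $r\in(\tilde\rho(T),r_2)$ let $t_r:=\inf\{t\ge t_0\,|\,\tilde\rho(t)<r\}$. Since $\tilde\rho$ decreases, Fubini's theorem gives
\[
\int_{t_0}^T\frac{I_2}{t^2}\,dt=\int_{\tilde\rho(T)}^{r_2}\frac{\Gamma^2}{t_r}\,dr-\frac{I_2(T)}T,\qquad
\int_{t_0}^T\frac{I_1}{t^{3/2}}\,dt\le\int_{\tilde\rho(T)}^{r_2}\frac{2|\Gamma|}{\sqrt{t_r}}\,dr .
\]
Now $\Gamma^2/t_r\ge2\gamma|\Gamma|/\sqrt{t_r}-\gamma^2$, and $r_2-\tilde\rho(T)\le\nu\log T+C$. Together with \eqref{eq:I2} and
\eqref{eq:I1} this shows that
\[
\int_{t_0}^T\frac{\Rad}{t^2}\,dt\ge\gamma\int_{t_0}^T\frac\Lambda{t^{3/2}}\,dt-\gamma^2\nu\log T-C .
\]
It remains to write $\Lambda=\ell\sqrt t+(\Lambda-L)$ and to note that
$\gamma\ell-\gamma^2\nu=\ell^2/(4\nu)=(1/\nu-1)M$.
\end{proof}

\subsection{Proof of Theorem \ref{th:cliff}}
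We first show that $X(t)/L(t)\to1$. In view of \eqref{eq:abs1}, only the upper bound is needed.

Assume that $b\ne0$, and put
\[
\D(t):=\int_{r_-(t)+1}^{\rho(t)}D(t,r)\,dr .
\]
For $t\ge t_0$ we apply Proposition \ref{prop:sharp} $(i)$ to the function $\theta$ that equals $1$ on $[r_-+1,\rho]$, vanishes outside
$[r_-,\tilde\rho]$, and is linear in between. By \eqref{eq:negligible}, \eqref{eq:budget}, and \eqref{eq:rho},
\[
\int\theta^2E\,dr\le\frac{Mt}\nu-\Rad+Ct^{1-\sigma},\qquad\int\theta^2\mu\,dr\ge M-Ct^{-\sigma}.
\]
Moreover, $\int\theta^2dr\le C\log t$ and $\|\theta'\|_{L^2}^2=1+t^\delta$. In particular,
$4t\|\theta'\|_{L^2}K^{1/2}\le t^{2-\delta}K+Ct^{2\delta}$. Hence,
\begin{equation}\label{eq:slice}
\frac{\D+\Rad}{t^2}\le\Big(\frac1\nu-2\Big)\frac Mt+K+t^{-\delta}K+Ct^{-1-\sigma}.
\end{equation}
The second estimate in \eqref{eq:budget}, applied on dyadic intervals, shows that $t^{-\delta}K$ is integrable on $[t_0,\infty)$.
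By the same estimate, the integral of the right side of \eqref{eq:slice} over $[t_0,T]$ is at most
$(1/\nu-1)M\log T+C$. We compare this with Proposition \ref{prop:stored}. The logarithms cancel, and we are left with
\[
\int_{t_0}^T\frac{\D}{t^2}\,dt+\gamma\int_{t_0}^T\frac{\Lambda-L}{t^{3/2}}\,dt\le C\qquad\mbox{for all }T\ge t_0 .
\]
By \eqref{eq:abs1}, $\Lambda-L\ge-Ct^{1/2-\delta}$. Consequently,
\begin{equation}\label{eq:finite}
\int_{t_0}^\infty\frac{\D(t)}{t^2}\,dt<\infty,\qquad\int_{t_0}^\infty\frac{(\Lambda(t)-L(t))_+}{t^{3/2}}\,dt<\infty .
\end{equation}
Fix $\eps>0$ and suppose that $\Lambda(\tau)\ge(1+2\eps)L(\tau)$. Since $\Lambda$ increases, $\Lambda-L\ge\eps L(\tau)$ on
$[\tau,(1+\eps)^2\tau]$. This interval contributes to the second integral in \eqref{eq:finite} at least a positive amount that does
not depend on $\tau$. So $\tau$ cannot be arbitrarily large, and $X/L\to1$.

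Now let $b=0$. Then $m(t,\varphi)=m_0$, so $m(t,\cdot)$ is nondecreasing on $(-\infty,X(t)]$, and $A\le m$ there. For $\xi\le\xi_1$
we get $\partial_t(\varphi-\log\varphi_\xi)=A\le m_0(\xi)$. By Proposition \ref{prop:stretch} this gives
$\varphi(t,\xi)\le t\,m_0(\xi)+C\log t$ for $t\ge2$. Equivalently,
\begin{equation}\label{eq:b=0}
m(t,x)\ge\frac{x-C\log t}t\qquad\mbox{for }x\le X(t).
\end{equation}
Integrating over $[C\log t,X(t)]$, we find $X(t)\le\sqrt{2Mt}+C\log t$. Thus $X/L\to1$ in this case too.

As noted after Proposition \ref{prop:absorbed}, the same limit holds for every label $\xi>x_-$. The second limit in the theorem
follows from $\log\varphi_\xi=z+\xi-\varphi$ and $z=O(t^\beta)$. Finally, the momentum to the left of $\varphi(t,\xi)$ contributes to
$u(t,x)$ an exact multiple of $e^{-x}$ for $x\ge\varphi(t,\xi)$. By \eqref{eq:abs2}, the momentum to the right contributes
$O(t^{\beta-1})=o(t^{-1/2})$, uniformly in $x$. Since $\varphi_t=u(t,\varphi)$, the last statement follows. \hfill$\Box$

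\section{Analysis of the ramp}\label{sec:ramp}
Here we prove Theorem \ref{th:ramp}. For $\lambda\ge1$ put
\[
u^\lambda(t,x):=\sqrt\lambda\,u(\lambda t,\sqrt\lambda\,x),\qquad m^\lambda(t,x):=\sqrt\lambda\,m(\lambda t,\sqrt\lambda\,x).
\]
The ramp $W$ is invariant under this scaling, so our goal is to show that $m^\lambda(1)\to W(1)$ in $L^1$ as $\lambda\to\infty$.
We use repeatedly that
\begin{equation}\label{eq:same_mass}
\|F_1-F_2\|_{L^1}=2\int(F_1-F_2)_+\,dx\qquad\mbox{whenever}\quad\int F_1\,dx=\int F_2\,dx .
\end{equation}

\subsection{Convergence of the velocity in the mean}
By Theorem \ref{th:cliff}, the wave spreads no faster than Lemma \ref{lem:virial} requires. This forces the last term in that
lemma to vanish in the limit.
\begin{Lem}\label{lem:mean}
As $\lambda\to\infty$, the function $t\mapsto\|u^\lambda(t)-W(t)\|_{L^1}$ tends to zero in $L^1_{loc}(0,\infty)$.
\end{Lem}
\begin{proof}
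The functions $k_\lambda(y):=\lambda^{3/8}H'(\lambda^{3/8}y+\lambda^{1/8})$ are probability densities that concentrate at $y=0$.
For $c>0$ put
\[
\Delta_\lambda(c):=\int_0^{\ell^2/c^2}\!\!\int k_\lambda(x-ct)\Big(u^\lambda-\frac c{1+b}\Big)^2dx\,dt .
\]
Apply Lemma \ref{lem:virial} with the speed $c/\sqrt\lambda$, with $n=\lambda^{1/8}$, and with $T=(1+\eps)^2\lambda\ell^2/c^2$, where
$0<\eps\le1$. After rescaling we get
\[
\frac{1+b}4\,\Delta_\lambda(c)\le\int hm\,dx\Big|_{t=T}+\big((1+\eps)^2-1\big)M+C\lambda^{-1/4}.
\]
In particular, $\Delta_\lambda(c)$ is bounded uniformly in $c$ and in large $\lambda$. Since $cT/\sqrt\lambda=(1+\eps)L(T)$, Theorem
\ref{th:cliff} shows that $h(T,\cdot)\to0$ uniformly on $(-\infty,X(T)]$ as $\lambda\to\infty$. The mass to the right of $X(T)$ tends
to zero by \eqref{eq:abs2}. As $\eps$ is arbitrary, $\Delta_\lambda(c)\to0$ for each $c$. Hence $\Delta_\lambda\to0$ in $L^1_{loc}(0,\infty)$.

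Let $\Omega$ be a compact subset of $\{(t,x)\,|\,t>0,\;0<x<L(t)\}$, and let $\eta>0$ be small. If $(t,x)\in\Omega$ and
$|c-x/t|\le\eta$, then $c$ lies in a fixed compact subset of $(0,\infty)$, we have $t<\ell^2/c^2$, and
\[
\Big|u^\lambda-\frac c{1+b}\Big|\ge\Big(|u^\lambda-W|-\frac\eta{1+b}\Big)_+ .
\]
The integral of $k_\lambda(x-ct)$ over these values of $c$ tends to $1/t$, uniformly on $\Omega$. Integrating $\Delta_\lambda$ in $c$ and
then letting $\eta\to0$, we conclude that $u^\lambda\to W$ in $L^2(\Omega)$. The lemma now follows from \eqref{eq:same_mass},
because $(W-u^\lambda)_+\le W$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ramp}}
If $b=0$, then \eqref{eq:b=0}, the bound $X\ge L-t^{1/3}$, and \eqref{eq:same_mass} give at once
$\|m(t)-W(t)\|_{L^1}\le Ct^{-1/6}$. Assume that $b\ne0$, and rescale the labels of Section \ref{sec:labels} as follows:
\[
\Phi^\lambda(t,r):=\frac{\varphi\big(\lambda t,\xi(r-\nu\log\lambda)\big)}{\sqrt\lambda},\qquad
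s^\lambda(t,r):=s(\lambda t,r-\nu\log\lambda),\qquad J^\lambda:=\Phi^\lambda_r .
\]
The relations \eqref{eq:label} are preserved: $m^\lambda(J^\lambda)^b=e^r$ and $s^\lambda_r=e^r(J^\lambda)^{1-b}$.

By \eqref{eq:finite}, $\D(\lambda t)/\lambda\to0$ in $L^1_{loc}(0,\infty)$. In view of Lemma \ref{lem:mean}, any sequence
$\lambda\to\infty$ has a subsequence along which
\begin{equation}\label{eq:good_times}
\|u^\lambda(t)-W(t)\|_{L^1}\to0\quad\mbox{and}\quad\D(\lambda t)/\lambda\to0\qquad\mbox{for almost every }t>0 .
\end{equation}
It suffices to prove that $m^\lambda(1)\to W(1)$ along such a subsequence.

First we fix a time $t$ at which \eqref{eq:good_times} holds. By \eqref{eq:negligible} and \eqref{eq:rho}, the interval of
integration in $\D(\lambda t)$ carries the mass $M-o(1)$. Proposition \ref{prop:sharp} $(ii)$ then shows that for any $\eps>0$,
\[
\Big|\frac{m^\lambda}{u^\lambda}-1\Big|+\Big|\frac{J^\lambda}{t\,m^\lambda}-1\Big|<\eps
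\]
outside a set whose $m^\lambda dx$-measure tends to zero. By \eqref{eq:same_mass} we get $\|m^\lambda(t)-u^\lambda(t)\|_{L^1}\to0$,
and so $m^\lambda(t)\to W(t)$ in $L^1$. Therefore the $W\,dx$-measure of the exceptional set tends to zero as well. It follows that the
label $r=\log\big(m^\lambda(J^\lambda)^b\big)$, viewed as a function of $x$, converges in measure on $(0,L(t))$ to
$\log(t^bW^{1+b})$. Both functions are strictly increasing in $x$, so their inverses converge pointwise. Thus,
\begin{equation}\label{eq:particles}
\Phi^\lambda(t,r)\to\Phi(t,r):=(1+b)(te^r)^{1/(1+b)},\qquad s^\lambda(t,r)\to\frac{\Phi(t,r)^2}{2(1+b)t},
\end{equation}
for all $r$ with $\Phi(t,r)<L(t)$. The second limit follows from the first, since $m^\lambda(t)\to W(t)$ in $L^1$.

The functions $\Phi^\lambda$ and $s^\lambda$ are nondecreasing in $t$, and their limits are continuous. Hence \eqref{eq:particles} extends
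from almost every $t$ to every $t$. From now on $t=1$.

Let $I$ be a compact interval on which $\Phi(1,\cdot)<\ell$. Put $\bar J:=\Phi_r(1,\cdot)=e^{r/(1+b)}$ and $j_\lambda:=J^\lambda/\bar J$.
Then $\Phi_r^\lambda=\bar Jj_\lambda$ and $s_r^\lambda=\bar J^2j_\lambda^{1-b}$. By \eqref{eq:particles}, both positive measures
$j_\lambda\,dr$ and $j_\lambda^{1-b}dr$ converge weakly to $dr$ on $I$. In particular,
\[
\int_I\big(j_\lambda^{1-b}-1-(1-b)(j_\lambda-1)\big)\,dr\to0 .
\]
The function $j\mapsto j^{1-b}$ is strictly convex or strictly concave, so $j_\lambda\to1$ in measure. By Scheff\'e's lemma, both
$j_\lambda$ and $j_\lambda^{1-b}$ tend to $1$ in $L^1(I)$. Moreover, $\Phi^\lambda\to\Phi$ uniformly on $I$ by monotonicity, and hence
$W(1,\Phi^\lambda)\to\bar J$ uniformly. Consequently,
\[
\int_{\Phi^\lambda(1,I)}|m^\lambda-W|\,dx=\int_I\big|\bar J^2j_\lambda^{1-b}-W(1,\Phi^\lambda)\bar Jj_\lambda\big|\,dr\to0 .
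\]
Thus $m^\lambda(1)\to W(1)$ in $L^1_{loc}(0,\ell)$, and by \eqref{eq:same_mass} also in $L^1(\R)$.

We have shown that $\|m(t)-W(t)\|_{L^1}\to0$ for all $-1<b<1$. With $G:=\frac12e^{-|\cdot|}$ we have $u=G*m$, and the total variation
of $W(t)$ is $O(t^{-1/2})$. Hence $\|G*W-W\|_{L^1}\to0$ and $\|u-W\|_{L^1}\to0$. Finally,
$\|u\|_{L^\infty}\le\|W\|_{L^\infty}+\|m-W\|_{L^1}\to0$ and $\|u\|_{H^1}^2=\int um\,dx\le M\|u\|_{L^\infty}\to0$. \hfill$\Box$

\section{Appendix A: The local energy}
This appendix contains the proofs of Lemma \ref{lem:energy}, Theorem \ref{th:global}, and Proposition \ref{prop:stretch}.
No sign condition on $m_0$ is used.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:energy}.}
We have $J_t=u_xJ$, $\psi_{rt}=u_{xx}J=uJ-\mu$, and $(uJ)_r=u_xJ^2+uJ\psi_r$. Therefore,
\[
\partial_t\big(\chi E+2\chi'\psi_r\big)=2(\chi uJ)_r-2\chi\mu\psi_r-2\chi'\mu .
\]
Since $\mu=fJ^{2\nu}$, we have $2\mu\psi_r=\nu^{-1}f\,(J^{2\nu})_r$. We integrate by parts and use $1-2\nu=b$. \hfill$\Box$

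\medskip
\noindent{\bf Proof of Theorem \ref{th:global} and Proposition \ref{prop:stretch}.}
Let $-1\le b<1$ and $\xi_0\in\R$. We use Lemma \ref{lem:energy} with $r=\xi$ and $\chi=e^{-|\xi-\xi_0|}$. This weight is admissible
by truncation, because $J$, $\psi_\xi$, $m_0$, and $m_0'$ are bounded on compact time intervals. Put
$\E(t):=\int\chi E\,d\xi$. Then $\E(0)=2$ and $|\int2\chi'\psi_\xi\,d\xi|\le\E/2+4$. Hence,
\begin{equation}\label{eq:gronwall}
\E(t)\le12+C\int_0^t\!\!\int\chi\,(|m_0|+|m_0'|)\,J^{2\nu}\,d\xi\,d\tau .
\end{equation}
Since $J_\xi=J\psi_\xi$, we also have
\begin{equation}\label{eq:sup}
\varphi_\xi(t,\xi_0)\le\int_{\xi_0}^{\xi_0+1}\big(J+J|\psi_\xi|\big)\,d\xi\le C\big(1+\E(t)\big).
\end{equation}

As $\nu\le1$, the inner integral in \eqref{eq:gronwall} is at most $C(1+\E)$. Gronwall's inequality gives
$\varphi_\xi\le Ce^{Ct}$, uniformly in $\xi_0$. If $-1\le b\le0$, then \eqref{eq:transport} shows that
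$\|u_x\|_{L^\infty}\le\|m\|_{L^\infty}\le Ce^{Ct}$, and the solution is global.

If $0<b\le1$, then $|m|^{1/b}dx=|m_0|^{1/b}d\xi$. The preimage under $\varphi(t,\cdot)$ of a unit interval $I$ has length at most
$1+2\int_0^t\|u\|_{L^\infty}d\tau$. Therefore,
\[
\|u\|_{L^\infty}+\|u_x\|_{L^\infty}\le C\sup_I\|m\|_{L^{1/b}(I)}\le C\Big(1+\int_0^t\|u\|_{L^\infty}\,d\tau\Big)^b,
\]
and Gronwall's inequality applies again. This proves Theorem \ref{th:global}.

Finally, let $-1<b<1$ and assume (H1). By H\"older's inequality, the inner integral in \eqref{eq:gronwall} is at most
\[
C\,\E^\nu\Big(\int\chi\,\langle\xi\rangle^{-2/(1-\nu)}\,d\xi\Big)^{1-\nu}\le C\langle\xi_0\rangle^{-2}\E^\nu .
\]
Hence $\sup_{[0,t]}\E\le C(1+t\langle\xi_0\rangle^{-2})^{1/(1-\nu)}$. Proposition \ref{prop:stretch} now follows from \eqref{eq:sup}.
\hfill$\Box$

\section{Appendix B: A sharp inequality}
We prove Proposition \ref{prop:sharp} by writing $E+t^2AB-2t\mu$ as a sum of nonnegative terms, exact derivatives, and one term of
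lower order. On the labels $r\le r_1$ the functions $m$, $A$, $B$, and $J$ are positive and of class $C^1$. Put
\[
p:=\frac mA,\quad q:=\frac mB,\quad S:=\frac{p+q}2,\quad Q:=\sqrt{1-S+S^2},\quad y:=\frac{\sqrt{AB}}u\in(0,1].
\]
Since $A+B=2u$, we have $m=uy^2S$. The exact derivatives will be those of
\[
Y:=\frac{J(p-q)}2\qquad\mbox{and}\qquad V:=\frac{y(4-y)}6\,u_x .
\]
Note that $|V|\le\sqrt{AB}$, because $|u_x|\le u$.

\begin{Lem}\label{lem:Y}
$E=J^2Q^2+(\psi_r-\nu Y)^2+(1-\nu^2)Y^2+Y_r-Y$.
\end{Lem}
\begin{proof}
We have $2Y=\mu/A-\mu/B$. By \eqref{eq:label} and the equations for $A_x$ and $B_x$,
\[
(\log\mu)_r=1+2\nu\psi_r,\qquad(\log A)_r=J(p-1),\qquad(\log B)_r=J(1-q).
\]
Hence,
\begin{align*}
Y_r&=Y(1+2\nu\psi_r)-\tfrac12J^2(p^2+q^2-p-q)\\
&=Y+2\nu Y\psi_r-Y^2-J^2(S^2-S).
\end{align*}
Substituting this into the right side of the claimed identity gives $J^2+\psi_r^2$.
\end{proof}

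\begin{Lem}\label{lem:V}
One has $m+V_x=\Theta\,Q\sqrt{AB}$, where $\Theta=\Theta(y,S)\le1$. If $\Theta\to1$ along a sequence of points
$(y,S)\in(0,1]\times(0,\infty)$, then $y\to1$ and $S\to1$.
\end{Lem}
\begin{proof}
Write $u_x/u=\sin\vartheta$ with $|\vartheta|<\pi/2$, so that $y=\cos\vartheta$. From $(u_x/u)_x=y^2-m/u$ we get
$\vartheta_x=y(1-S)$. Now $V=uF$, where $F:=\frac16(4y-y^2)\sin\vartheta$, and
\[
F\sin\vartheta=\frac{y\,(4-y-4y^2+y^3)}6,\qquad\frac{dF}{d\vartheta}=\frac{-4+2y+8y^2-3y^3}6 .
\]
Therefore,
\[
m+V_x=uy^2S+uF\sin\vartheta+uy(1-S)\frac{dF}{d\vartheta}=\sqrt{AB}\,(P_0+P_1S),
\]
where
\[
P_0:=\frac{y+4y^2-2y^3}6,\qquad P_1:=\frac{4+4y-8y^2+3y^3}6 .
\]
Thus $\Theta=(P_0+P_1S)/Q$. We write
\[
P_0+P_1S=(P_0+P_1)\frac{1+S}2+(P_0-P_1)\frac{1-S}2,\qquad Q^2=\frac{(1+S)^2}4+\frac{3(1-S)^2}4 .
\]
In terms of $d:=1-y\in[0,1)$,
\[
P_0+P_1=1-\frac{d^2(1+d)}6,\qquad P_0-P_1=-\frac{d\,(6+3d-5d^2)}6 .
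\]
The Cauchy--Schwarz inequality now gives
\[
\Theta^2\le(P_0+P_1)^2+\frac{(P_0-P_1)^2}3=1-\frac{d^4(12+6d-7d^2)}{27}\le1-\frac{d^4}3 .
\]
So $\Theta\le1$, and $\Theta\to1$ forces $y\to1$. In that case $P_0,P_1\to\frac12$. Since $(1+S)/Q\le2$, it follows that
$(1+S)/(2Q)\to1$. By the formula for $Q^2$, this means $S\to1$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:sharp}.}
Define
\[
D:=\big(t\sqrt{AB}-JQ\big)^2+2(1-\Theta)\,t\sqrt{AB}\,JQ\ge0 .
\]
By Lemma \ref{lem:V}, $D=t^2AB+J^2Q^2-2t(\mu+V_r)$. Lemma \ref{lem:Y} then gives
\[
E+t^2AB-2t\mu=D+(\psi_r-\nu Y)^2+(1-\nu^2)Y^2+Y_r-Y+2tV_r .
\]
We multiply by $\theta^2$ and integrate. Since $0<\nu<1$,
\[
\int\theta^2(Y_r-Y)\,dr=-\int(2\theta'+\theta)\,\theta Y\,dr\ge-(1-\nu^2)\int\theta^2Y^2dr-C\int(\theta^2+\theta'^2)\,dr .
\]
Also, $|\int\theta^2V_r\,dr|\le2\|\theta'\|_{L^2}\big(\int\theta^2AB\,dr\big)^{1/2}$. This proves $(i)$.

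For $(ii)$, note that $Q\ge S/2$, so $\mu=J\sqrt{AB}\,yS\le2JQ\sqrt{AB}$. With $\omega:=t\sqrt{AB}/(JQ)$ we get
\[
\frac D{t\mu}\ge\frac{(\omega-1)^2}{2\omega}+(1-\Theta).
\]
If the left side tends to zero along a sequence of points, then $\omega\to1$ and $\Theta\to1$. By Lemma \ref{lem:V}, $y\to1$ and
$S\to1$. Hence $m/u=y^2S\to1$ and $tm/J=\omega QyS\to1$. This proves $(ii)$. \hfill$\Box$

\end{document}
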